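# Diffuse Differentiation in the Multi-Characteristic Hotelling Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two firms choose products with $n$ characteristics and then compete in prices. The *max–min principle* says that equilibrium products differ as much as possible in one characteristic and coincide in all others. We show that the principle is right about existence and wrong about uniqueness. In every dimension, max–min is a subgame-perfect outcome along any characteristic whose salience is at least three quarters of the largest. But for every large $n$, and for an open set of saliences that includes equal ones, there is also an equilibrium in which the products differ in every characteristic and maximally in none. Both results rest on one statistic of the reverse hazard rate of consumer tastes.

## 1 Introduction

Competing products usually differ a little in many respects. The standard theory of product choice predicts that they differ a lot in one.

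That theory begins with Hotelling [11], who argued that two sellers would crowd together. D'Aspremont, Gabszewicz and Thisse [8] showed that with quadratic mismatch costs they move to opposite ends of the line, in order to soften price competition. With several characteristics, the two answers appear to combine. Tabuchi [16] found that firms on a rectangle separate along one side only. Ansari, Economides and Steckel [2] found, partly by computation, that all equilibria in two and three dimensions have this *max–min* form. Irmen and Thisse [12] obtained the same pattern with $n$ characteristics when one of them is sufficiently salient, and concluded that Hotelling was "almost right."

Two questions remain when there are many characteristics of comparable salience. Does max–min withstand every relocation, and not only small ones? And is it the only equilibrium? We know of no earlier answer to either. In this paper we answer the first positively and the second negatively, without changing any assumption of the model.

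### 1.1 Our Contribution

We first reduce the location game to a one-dimensional statistic. A pair of products defines an axis, and prices depend on consumers only through the reverse hazard rate of their projection onto it. We summarize that rate by a number $\Lambda$, the *inertia* of the projection, and bound the profit from every relocation in terms of $\Lambda$ (Proposition 4).

We then prove that max–min is an equilibrium in every dimension, along any characteristic with at least $3/4$ of the largest salience (Theorem 6). In particular it is always an equilibrium along the most salient characteristic, however small its lead.

Our main result is that other equilibria exist. There is a constant $k_0$ such that any $k\ge k_0$ characteristics of maximal salience support an equilibrium in which the products differ in exactly those $k$, by an amount of order $k^{-1/2}$ in each (Theorem 9). We call these equilibria *diffuse*. With equal saliences there are $(1-o(1))3^n$ of them, against $2n$ max–min profiles. Their existence survives small changes in the saliences (Theorem 10). Our proof does not give a numerical value for $k_0$.

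### 1.2 Related Work

**Several characteristics.** Besides [2, 12, 16], Neven and Thisse [13] find max–min outcomes with one horizontal and one vertical attribute. Irmen and Thisse obtain local max–min equilibria when the saliences are close, and Theorem 6 makes such equilibria global. Intermediate differentiation has been found after changing the model, for example with three firms on a disk [9]. We keep two firms and the box.

**Hazard rates.** Our approach resembles that of Wolf and Meir [17]. In an election with costly voting, they show that equilibrium depends on the cost distribution only through its reverse hazard rate. They write the first-order condition as a crossing in that rate, and use a condition on the same rate to exclude distant deviations. A reverse hazard rate plays a similar role in price competition. The new difficulty is that a deviating firm changes the distribution itself, by turning the axis. The price formulas of Lemma 1 are known: see Caplin and Nalebuff [6] and Anderson, Goeree and Ramer [1]. The latter also derive the symmetric locations $\pm3/(4f(0))$ on a line.

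**Sections of the cube.** The density of a projection is the volume of a slice of the box, which we study by the Fourier method used by Ball [3]. Lemma 3(c) is a standard application of Gaussian isoperimetry [4], and without its Gaussian summand it is a case of Hadwiger's inequality [10]. Local maximality of the diagonal slice, which we rederive for large $n$ in Lemma 7(c), is due to Pournin [14].

**Road map.** Section 2 presents the model and Section 3 introduces inertia. Sections 4 and 5 treat max–min and diffuse equilibria, and Section 6 concludes. Three technical proofs are deferred to Appendix A.

## 2 Model

### 2.1 Firms and Consumers

Consumers' ideal products are uniform on $[-1,1]^n$. Characteristic $i$ has *salience* $\theta_i>0$, and a mismatch $\delta$ in it costs $\theta_i\delta^2$. We multiply coordinate $i$ by $h_i=\sqrt{\theta_i}$. Consumers are then uniform on the box
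$$Z=\prod_i[-h_i,h_i],$$
and a consumer at $z$ who buys product $a$ at price $p$ bears the cost $p+|z-a|^2$. Scaling all saliences only scales prices and profits, so unless stated otherwise $\max_i\theta_i=1$.

Firms $A$ and $B$ simultaneously choose products $a,b\in Z$, and then simultaneously choose nonnegative prices. Production is free, and each consumer buys one unit from the firm that costs her less.

### 2.2 The Price Subgame

If $a=b$, both profits are zero. Otherwise put
$$D=|b-a|,\qquad u=\frac{b-a}{D},\qquad c=\langle u,b\rangle,\qquad m=c-\frac D2=\frac{|b|^2-|a|^2}{2D}.$$
Let $F$ and $f$ be the CDF and density of $\langle u,z\rangle$. The density is even and log-concave, so the *reverse hazard rate* $r=f/F$ is non-increasing. By symmetry, $r(-x)=f(x)/(1-F(x))$.

**Lemma 1 (Prices as a crossing).** *The price subgame has a unique pure equilibrium. Its marginal consumer $x$ is the unique solution of*
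$$x+\frac1{r(x)}-\frac1{r(-x)}=m. \tag{1}$$
*With $q=F(x)$ and $J=1/f(x)$, firm $A$ charges $2DqJ$ and earns*
$$\Pi=2Dq^2J=4(c-m)q^2J. \tag{2}$$

*Proof.* Firm $A$ sells to the consumers with $\langle u,z\rangle<x$, where $x=m+(p_B-p_A)/(2D)$. The point $m$ lies strictly between $\langle u,a\rangle$ and $\langle u,b\rangle$, hence in the interior of the support. So each firm can earn a positive profit against any price, and in equilibrium $x$ is interior. The first-order conditions are $p_A=2D/r(x)$ and $p_B=2D/r(-x)$, which give (1). They are sufficient because each profit is log-concave in the firm's own price. The left side of (1) is continuous and strictly increasing, and it passes through $m$ between $x=0$ and $x=m$. ∎

Equation (1) reads $m=x+(2q-1)J$, so $m$ has the sign of $q-\frac12$. We will use the shorthands
$$t=|2q-1|,\qquad \omega=\frac{1-t}{1+t},\qquad Y=4q(1-q)J=(1-t^2)J,$$
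and the identity $1-\omega^2=4t/(1+t)^2$.

**Lemma 2 (The marginal consumer).** *If $q\le\frac12$, then $-m\le\frac32tJ$. If $q\ge\frac12$, then $m\ge\frac12t(3-t)J$.*

*Proof.* The mass between $0$ and $x$ is $t/2$, and $f$ is non-increasing in $|x|$. Hence $|x|f(x)\le t/2\le|x|f(0)$. The first inequality gives $|x|\le tJ/2$, which proves the first claim. If $x\ge0$, then $r(0)\le r(-x)$ says that $f(0)\le f(x)/(1-t)$. The second inequality then gives $x\ge t(1-t)J/2$. ∎

### 2.3 Equilibrium and a Running Example

A profile $(a,b)$ is an *equilibrium* if it is a Nash equilibrium of the location game with profits (2). Equivalently, it is the outcome of a pure subgame-perfect equilibrium. We study profiles $(-b,b)$, where by symmetry it suffices to check the deviations of $A$.

The *max–min profile along $j$* has $b_j=h_j$ and $b_i=0$ for $i\ne j$. There $D=J=2h_j$ and $q=\frac12$, so each firm charges $4\theta_j$ and earns $2\theta_j$.

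**Example (A near miss in three dimensions).** Take $n=3$, equal saliences, and $b=(\frac23,\frac23,\frac23)$. At $(-b,b)$ each firm earns $\frac{16}9=\frac{960}{540}$. Let $A$ move to $(-1,0,0)$. Then $\langle b-a,z\rangle$ has density $\frac3{10}$ on $[-\frac13,\frac13]$. Equation (1), multiplied by $D$, becomes $3Dx=\frac16$. So $q=\frac{31}{60}$, and $A$ earns $\frac{961}{540}$. The diagonal profile fails by about one part in a thousand. Section 5 shows that its analogue succeeds in high dimension.

## 3 Inertia

### 3.1 One Statistic of the Reverse Hazard Rate

For a random variable $X$ with an even log-concave density, define its *inertia*
$$\Lambda(X)=\sup_x\frac{4}{r(x)+r(-x)}=\sup_x\frac{4F(x)(1-F(x))}{f(x)},$$
where $x$ ranges over the interior of the support. The sum $r(x)+r(-x)$ measures how strongly the two demands respond to a shift of the marginal consumer. High inertia therefore permits high prices.

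Let $U_1,U_2,\dots$ be independent and uniform on $[-1,1]$. For $v\ne0$, write $f_v$ and $\Lambda(v)$ for the density and inertia of $\sum_iv_iU_i$. The projection onto $u$ corresponds to $v=h\circ u=(h_iu_i)_i$. Thus every price subgame satisfies
$$Y\le\Lambda(h\circ u). \tag{3}$$

**Lemma 3 (Properties of inertia).**

*(a) $\Lambda(\lambda X)=|\lambda|\Lambda(X)$ for $\lambda\neq0$.*

*(b) If variables $X_j$ with even log-concave densities converge weakly to a variable $X$ with a density, then $\Lambda(X_j)\to\Lambda(X)$.*

*(c) Let $X=\sum_i\alpha_iU_i+\sigma G$ be nonzero, where $\sum_i\alpha_i^2<\infty$ and $G$ is an independent standard normal variable. Then*
$$\Lambda(X)^2\le4\sum_i\alpha_i^2+2\pi\sigma^2 .$$
*In particular, $\Lambda(v)\le2|v|$.*

*Proof in Appendix A.*

### 3.2 Bounding Every Deviation

**Proposition 4 (Deviation bound).** *For any $a\ne b$, let $L\ge\Lambda(h\circ u)$ and suppose $c\le\frac34L$. Then*
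$$\Pi\le\tfrac23c^2+\tfrac38L^2 .$$

*Proof.* Suppose first that $q\le\frac12$. By (2) and Lemma 2,
$$\Pi\le\left(c+\tfrac32tJ\right)(1-t)^2J=cY\omega+\tfrac38Y^2(1-\omega^2).$$
Now use $cY\omega\le\frac23c^2+\frac38Y^2\omega^2$ and $Y\le L$.

Suppose next that $q\ge\frac12$, so that $c>m\ge0$. Since $cL\le\frac23c^2+\frac38L^2$, it suffices to show $\Pi\le cL$. Put $W=(1+t)J$, which by (3) is at most $L/(1-t)$. Lemma 2 gives
$$\Pi\le c(1+t)W-\tfrac12t(3-t)W^2 .$$
If $(1+t)W\le L$, we are done. Otherwise $c\le\frac34L$ gives
$$\Pi-cL\le Q(W):=\tfrac34L\big((1+t)W-L\big)-\tfrac12t(3-t)W^2 .$$

For $t\le\frac14$, the function $Q$ is increasing on $[0,L/(1-t)]$, because $3-12t+t^2>0$. Its value at the right endpoint is $-L^2t^2/(1-t)^2\le0$.

For $t\ge\frac14$, the unconstrained maximum of $Q$ is
$$L^2\left(\frac{9(1+t)^2}{32t(3-t)}-\frac34\right).$$
This is nonpositive because $11t^2-18t+3\le0$ on $[\frac14,1]$. ∎

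The bound separates the two things a deviator controls by turning the axis: the inertia of consumers, and how far out along the axis her rival stands. It yields a sufficient condition that involves directions alone.

**Proposition 5 (Equilibrium criterion).** *Let $e$ be a unit vector, and put $\Lambda_*=\Lambda(h\circ e)$ and $b=\frac34\Lambda_*e$. Suppose that $b\in Z$, that $\Lambda_*=1/f_{h\circ e}(0)$, and that*
$$\Lambda(h\circ u)^2\le\Lambda_*^2\big(2-\langle u,e\rangle^2\big)\quad\text{for every unit vector }u. \tag{4}$$
*Then $(-b,b)$ is an equilibrium, with prices $\frac32\Lambda_*^2$.*

*Proof.* At $(-b,b)$ we have $D=\frac32\Lambda_*$, $q=\frac12$ and $J=\Lambda_*$. So prices are $\frac32\Lambda_*^2$ and profits are $\frac34\Lambda_*^2$.

Consider a deviation with axis $u$, and let $\rho=\langle u,e\rangle$. Then $c=\frac34\Lambda_*\rho$. Proposition 4 applies with $L=\Lambda_*\sqrt{2-\rho^2}$, and gives
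$$\Pi\le\tfrac38\Lambda_*^2\rho^2+\tfrac38\Lambda_*^2(2-\rho^2)=\tfrac34\Lambda_*^2 .$$
Deviating to $a=b$ earns zero. ∎

## 4 Max–Min Equilibria

At a max–min profile the walls of the box bind, so we combine (3) with the constraint $a\in Z$.

**Theorem 6 (Max–min is a global equilibrium).** *For every $n$ and all saliences, the max–min profile along $j$ is an equilibrium whenever $\theta_j\ge\frac34\max_i\theta_i$.*

*Proof.* Write $\theta=\theta_j\ge\frac34$ and $\eta=h_j$. For a deviation $a\ne b$, put
$$s=|h\circ(b-a)|,\qquad M=Dm=\tfrac12(\theta-|a|^2),\qquad \hat J=DJ,\qquad \hat Y=DY.$$
By (3) and Lemma 3, $\hat Y\le2s$. Since every $h_i\le1$,
$$s^2\le\theta(\eta-a_j)^2-a_j^2+|a|^2 .$$
The function $a_j\mapsto\theta(\eta-a_j)^2-a_j^2$ is non-increasing on $[-\eta,\eta]$, because $\theta\ge\frac12$. We may therefore replace $a_j$ by $-\min\{\eta,|a|\}$ in this bound. Suppose, for a contradiction, that $\Pi>2\theta$.

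*Case $q\le\frac12$.* Here $|a|\ge\eta$, so Lemma 2 gives
$$s^2\le4\theta^2-2M\le4\theta^2+3t\hat J.$$
We have $\Pi=\hat Y\omega/2$ and $t\hat J=\hat Y(1-\omega^2)/(4\omega)$. Multiplying $\hat Y^2\le4s^2$ by $\omega^2$ yields
$$4\Pi^2\le16\theta^2\omega^2+6\Pi(1-\omega^2).$$
But $\Pi>2\theta\ge\frac32$ makes both $16\theta^2$ and $6\Pi$ smaller than $4\Pi^2$, a contradiction.

*Case $q\ge\frac12$.* Here $|a|\le\eta$ and $M\ge t\hat J$, so
$$s^2\le\theta(\eta+|a|)^2\le2\theta(\theta+|a|^2)\le4\theta^2-4\theta t\hat J .$$
Now $\hat Y=2\Pi\omega$ and $t\hat J=\Pi(1-\omega^2)/2$. Thus $\hat Y^2\le4s^2$ yields
$$4\Pi^2\omega^2+8\theta\Pi(1-\omega^2)\le16\theta^2,$$
which is impossible for $\Pi>2\theta$. ∎

**Remark (Some lower bound on salience is needed).** Suppose $\theta=\theta_j<1$. Let $A$ move to the center of a face orthogonal to a most salient characteristic. Then $\langle b-a,z\rangle$ has density $\frac12$ on $[-(1-\theta),1-\theta]$, and (1) gives $q=(5+\theta)/12$. She earns $(5+\theta)^2/36$, which exceeds $2\theta$ when $\theta<31-6\sqrt{26}\approx0.406$. This is the threshold found for two characteristics in [2].

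## 5 Diffuse Equilibria

For a set $K$ of $k$ characteristics, let $e_K$ be the unit vector equal to $k^{-1/2}$ on $K$ and zero elsewhere. We verify the criterion (4) at $e_K$, first for nearby directions and then for all.

### 5.1 Inertia around the Diagonal

**Lemma 7 (Directions with small coordinates).** *There are absolute constants $\mu_0,C>0$ with the following properties. Let $v$ be a unit vector, of any dimension, with $\max_iv_i^2\le\mu\le\mu_0$.*

*(a) $\Lambda(v)=1/f_v(0)$. Moreover $\Lambda(v)^2\to2\pi/3$ as $\mu\to0$, uniformly in $v$.*

*(b) If also $1/k\le\mu$, then $|f_v(0)-f_{e_K}(0)|\le C\mu|v-e_K|^2$.*

*(c) If $K$ contains all coordinates, all $v_i>0$, and $v\ne e_K$, then $f_v(0)<f_{e_K}(0)$.*

*Proof in Appendix A.*

**Proposition 8 (The diagonal is nearly optimal).** *There is $k_0$ such that, for all $n\ge k\ge k_0$ and every unit vector $v\in\mathbb R^n$,*
$$\Lambda(v)^2\le\Lambda(e_K)^2\Big(1+\tfrac{19}{20}\big(1-\langle v,e_K\rangle^2\big)\Big). \tag{5}$$

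*Proof.* Suppose (5) fails along a sequence of triples $(n,K,v)$ with $k\to\infty$. Replacing $v$ by $-v$ if necessary and passing to a subsequence, assume that $\rho=\langle v,e_K\rangle$ is nonnegative and tends to some $\rho_\infty$. By Lemma 7(a), $\Lambda(e_K)^2\to2\pi/3$.

*Case $\rho_\infty=1$.* Then $|v-e_K|\to0$, so $\mu=\max\{1/k,\max_iv_i^2\}$ tends to zero. Since $|v-e_K|^2=2(1-\rho)\le2(1-\rho^2)$, Lemma 7(a,b) gives
$$\Lambda(v)^2/\Lambda(e_K)^2=1+O\big(\mu(1-\rho^2)\big).$$
So (5) eventually holds, a contradiction.

*Case $\rho_\infty<1$.* Let $v_{(1)}\ge v_{(2)}\ge\cdots$ be the absolute coordinates of $v$, padded with zeros. Pass to a subsequence along which $v_{(i)}\to\alpha_i$ for each $i$. Fix $N$. The $N$ largest coordinates contribute at most $\sqrt{N/k}$ to $\rho$, so by Cauchy–Schwarz
$$\rho\le\sqrt{N/k}+\Big(1-\sum_{i\le N}v_{(i)}^2\Big)^{1/2}.$$
Letting $k\to\infty$ and then $N\to\infty$ gives $|\alpha|^2\le1-\rho_\infty^2$.

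The coordinates beyond the $N$th are at most $N^{-1/2}$. At a fixed argument $\xi$, their contribution to the characteristic function of $\sum_iv_iU_i$ is therefore
$$\exp\Big(-\tfrac{\xi^2}6\sum_{i>N}v_{(i)}^2\Big)\big(1+O(1/N)\big).$$
Hence $\sum_iv_iU_i$ converges weakly to $\sum_i\alpha_iU_i+\sigma G$, where $\sigma^2=(1-|\alpha|^2)/3$. By Lemma 3(b,c),
$$\lim\Lambda(v)^2\le4|\alpha|^2+\frac{2\pi}3(1-|\alpha|^2)\le\frac{2\pi}3\Big(1+\Big(\frac6\pi-1\Big)(1-\rho_\infty^2)\Big).$$
Since $6/\pi-1<0.91<19/20$, inequality (5) again holds eventually, a contradiction. ∎

We enlarge $k_0$ so that $1/k_0<\mu_0$.

### 5.2 Equal Saliences

Let $\Lambda_k=\Lambda(e_K)$. By Lemma 7(a), it is the reciprocal of the density of $(U_1+\dots+U_k)/\sqrt k$ at zero. Put
$$\beta_k=\frac{3\Lambda_k}{4\sqrt k}\sim\sqrt{\frac{3\pi}{8k}} .$$
Since $\Lambda_k\le2$, we have $0<\beta_k<1$ for $k\ge3$, and we take $k_0\geq3$.

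**Theorem 9 (The max–min principle fails).** *Let $K$ be any set of $k\ge k_0$ characteristics of maximal salience. The other saliences are arbitrary. Let $b_i=\pm\beta_k$ for $i\in K$, with any signs, and $b_i=0$ for $i\notin K$. Then $(-b,b)$ is an equilibrium. Its prices are $\frac32\Lambda_k^2$, which tend to $\pi$ as $k\to\infty$.*

*Proof.* By the symmetries of the box, take all signs positive. We apply Proposition 5 with $e=e_K$. Here $h\circ e=e$ and $b=\frac34\Lambda_ke\in Z$, and Lemma 7(a) gives $\Lambda_k=1/f_e(0)$.

For a unit vector $u$, let $v=h\circ u$. Then $0<|v|\le1$ and $\langle v,e\rangle=\langle u,e\rangle$. Applying (5) to $v/|v|$, with $19/20$ weakened to $1$, gives
$$\Lambda(v)^2\le\Lambda_k^2\big(2|v|^2-\langle v,e\rangle^2\big)\le\Lambda_k^2\big(2-\langle u,e\rangle^2\big).$$
This is (4). ∎

With equal saliences, the theorem gives $\sum_{k\ge k_0}\binom nk2^k=(1-o(1))3^n$ equilibria. By Theorem 6, they coexist with the $2n$ max–min profiles.

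**Why turning the axis does not pay.** Along the diagonal, tastes are nearly normal. A firm would prefer the flat distribution found along a coordinate axis, where prices are higher. By turning the axis until its cosine with the diagonal is $\rho$, she can move about $1-\rho^2$ of the variance from the normal part into uniform parts. Our bound on squared inertia weights that share by $6/\pi$. But the turn also brings her rival's projection closer to the center, and (4) shows that this offsets any weight up to $2$. The argument closes because $\pi>3$.

### 5.3 Unequal Saliences

Diffuse equilibria do not depend on exact ties among the saliences.

**Theorem 10 (Robustness).** *For every $n\ge k_0$ there is an open neighborhood of $(1,\dots,1)$ such that, for every salience vector in it, the game has an equilibrium $(-b,b)$ with $0<b_i<h_i$ for all $i$.*

*Proof in Appendix A.*

In particular, the max–min principle fails for some markets with pairwise distinct saliences, and hence with a unique most salient characteristic.

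## 6 Discussion and Further Research

**Two ways to differentiate.** The table compares the two families when all saliences equal one.

| Equilibrium | Characteristics that differ | Gap in each (maximum $2$) | Price | Where |
|---|---|---|---|---|
| Max–min | one | $2$ | $4$ | Theorem 6 |
| Diffuse | any $k\ge k_0$ | $\sim\sqrt{3\pi/(2k)}$ | $\to\pi$ | Theorem 9 |

Firms prefer max–min, but neither can reach it alone from a diffuse equilibrium. As $k$ grows, the products become almost identical in every single characteristic, while prices stay near $\pi/4$ of their max–min level. Closeness in each attribute is therefore no evidence of intense price competition.

**Open questions.** We have not determined the smallest dimension in which the principle fails. The findings of [2] indicate that it is at least four, and the example in Section 2.3 suggests that it may be small. The salience ratio that guarantees a max–min equilibrium in every dimension lies between $31-6\sqrt{26}$ and $3/4$, and we do not know its value. We also do not classify all equilibria. In particular, asymmetric ones may exist.

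## Appendix A: Deferred Proofs

**Proof of Lemma 3.** Part (a) is immediate. Write $H=4F(1-F)/f$. Monotonicity of the hazard rate gives, for $x\ge x_0$,
$$H(x)\le\frac{4(1-F(x_0))}{f(x_0)}=\frac{H(x_0)}{F(x_0)}. \tag{6}$$

*(b)* If log-concave densities converge weakly to a density, then the limit is log-concave and the densities converge almost everywhere [7, Proposition 2]. By concavity of their logarithms, they converge uniformly on compact subsets of the interior of the limit's support. So $H_j\to H$ uniformly on $[-x_0,x_0]$ for every interior $x_0>0$. By (6) and symmetry,
$$\sup_{|x|\le x_0}H(x)\le\liminf\Lambda(X_j)\le\limsup\Lambda(X_j)\le\Lambda(X)/F(x_0).$$
Now let $F(x_0)\to1$.

*(c)* Let $\Phi$ and $\varphi$ be the standard normal CDF and density. Comparing the Gaussian mass of the square $[-x,x]^2$ with that of its inscribed disk gives $(2\Phi(x)-1)^2\ge1-e^{-x^2/2}$. That is,
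$$4\Phi(x)(1-\Phi(x))\le\sqrt{2\pi}\,\varphi(x),\qquad\text{strictly for }x\ne0. \tag{7}$$

By (b), we may assume that the sum is finite. Then $X$ has the law of
$$T=\sum_i\alpha_i(2\Phi(G_i)-1)+\sigma G_0,$$
where the $G_i$ are independent standard normal variables. As a function of them, $T$ is $\ell$-Lipschitz with $\ell^2=\frac2\pi\sum_i\alpha_i^2+\sigma^2$.

The Gaussian isoperimetric inequality [5, 15] states that the $\varepsilon$-neighborhood of a set of standard Gaussian measure $\Phi(y)$ has measure at least $\Phi(y+\varepsilon)$. Applied to $\{T\le x\}$, it gives
$$\Phi^{-1}(F(x+\ell\varepsilon))\ge\Phi^{-1}(F(x))+\varepsilon.$$
Letting $\varepsilon\to0$ yields $f\ge\varphi(\Phi^{-1}(F))/\ell$. By (7), $H\le\sqrt{2\pi}\,\ell$. ∎

**Proof of Lemma 7.** Put $y_i=v_i^2$ and $\psi(x)=\sin\sqrt x/\sqrt x$. The characteristic function of $\sum_iv_iU_i$ is $\prod_i\psi(y_i\xi^2)$. The function $\psi$ and its first two derivatives are bounded on $[0,\infty)$.

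*A dominating function.* We have $\psi(x)^2\le(1+x/3)^{-1}$ for all $x\ge0$. For $x\ge\frac32$ this follows from $\psi(x)^2\le1/x$. For $x\le\frac32$ it follows from the Taylor bound $\psi(x)^2\le1-x/3+2x^2/45$.

If $\mu\le\frac1{16}$, Bernoulli's inequality gives $1+y_i\xi^2/3\ge(1+\xi^2/48)^{16y_i}$. Hence, even with up to two factors omitted,
$$\prod_i|\psi(y_i\xi^2)|\le(1+\xi^2/48)^{-7}. \tag{8}$$
As $\mu\to0$, these products converge pointwise to $e^{-\xi^2/6}$. The bound (8) justifies all limits and differentiations under the integrals below.

*(a)* By Fourier inversion, $f_v$ and its first two derivatives converge uniformly, as $\mu\to0$, to those of the normal density with variance $\frac13$. Let $H_\infty$ be the function $H$ of that normal law. By (7), it has a strict global maximum $H_\infty(0)=\sqrt{2\pi/3}$. Also $H_\infty''(0)<0$, because
$$4\Phi(x)(1-\Phi(x))e^{x^2/2}=1-\left(\tfrac2\pi-\tfrac12\right)x^2+O(x^4).$$

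Choose $x_0$ so large that the right side of (6), for the normal law, is below $H_\infty(0)$. The even functions $H_v$ converge to $H_\infty$ in $C^2[-x_0,x_0]$. So for small $\mu$ they are maximized on this interval at zero, and (6) excludes a larger value outside it. Thus $\Lambda(v)=H_v(0)=1/f_v(0)$.

*(b), (c)* Regard $f_v(0)$ as a function of $y$:
$$g(y)=\frac1\pi\int_0^\infty\prod_i\psi(y_i\xi^2)\,d\xi .$$
Define $B$ by
$$\psi'(x)\psi(x')-\psi(x)\psi'(x')=(x-x')B(x,x').$$
By the mean value theorem, $B$ extends to a bounded continuous function on $[0,\infty)^2$, with $B(0,0)=\psi''(0)-\psi'(0)^2=-\frac1{90}$. For $i\ne j$ we get
$$\partial_ig-\partial_jg=(y_i-y_j)\gamma_{ij},\qquad \gamma_{ij}=\frac1\pi\int_0^\infty\xi^4B(y_i\xi^2,y_j\xi^2)\prod_{l\ne i,j}\psi(y_l\xi^2)\,d\xi .$$
As $\mu\to0$, $\gamma_{ij}$ tends uniformly to $-\frac1{90\pi}\int_0^\infty\xi^4e^{-\xi^2/6}d\xi$. So for small $\mu_0$ we have $-C_1\le\gamma_{ij}<0$, with $C_1$ absolute.

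Let $y^*$ be the vector of squared coordinates of $e_K$, and let $d=y-y^*$. Along the segment $y^*+\tau d$, $0\le\tau\le1$, the coordinates sum to one and are at most $\mu$. Put $\bar g=\frac1k\sum_{j\in K}\partial_jg$. Since $\sum_id_i=0$,
$$\frac{dg}{d\tau}=\sum_id_i(\partial_ig-\bar g)=\frac\tau{2k}\sum_{\substack{i,j\in K\\ i\neq j}}(d_i-d_j)^2\gamma_{ij}+\sum_{i\notin K}v_i^2(\partial_ig-\bar g).$$

The first term has absolute value at most
$$C_1\sum_{i\in K}d_i^2\le4C_1\mu\sum_{i\in K}(v_i-k^{-1/2})^2.$$
The second has absolute value at most $C_1\mu\sum_{i\notin K}v_i^2$. Integrating over $\tau$ proves (b).

In case (c) the second term is absent. The vector $d$ is nonzero and sums to zero, so the first term is negative for $\tau>0$. ∎

**Proof of Theorem 10.** Let $e=(1,\dots,1)/\sqrt n$. We drop the normalization $\max_i\theta_i=1$, which Proposition 5 does not use. On the unit sphere define $\Psi_h(u)=\Lambda(h\circ u)^2$. By Lemma 3(b), it is jointly continuous in $(h,u)$.

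Near $(\mathbf 1,e)$, Lemma 7(a) and homogeneity give $\Psi_h(u)=f_{h\circ u}(0)^{-2}$. This is a $C^2$ function of $(h,u)$, by the Fourier formula and (8).

By Lemma 7(c), $e$ is a strict local minimizer of $\Psi_{\mathbf 1}$. Hence, for $h$ near $\mathbf 1$, the function $\Psi_h$ has a local minimizer $e_h$ on the sphere, with $e_h\to e$ as $h\to\mathbf 1$. Define
$$R_h(u)=\frac{\Psi_h(u)}{\Psi_h(e_h)}+\langle u,e_h\rangle^2 .$$
Then $R_h(e_h)=2$, and $e_h$ is a critical point of $R_h$ on the sphere. Proposition 8 gives
$$R_{\mathbf 1}(u)\le2-\tfrac1{20}\big(1-\langle u,e\rangle^2\big), \tag{9}$$
so the Hessian of $R_{\mathbf 1}$ at $e$ is negative definite.

As $h\to\mathbf 1$, we have $R_h\to R_{\mathbf 1}$ uniformly on the sphere and in $C^2$ near $e$. There is therefore a fixed open coordinate ball $V$ around $e$ on which $R_h$ is concave for all $h$ near $\mathbf 1$. It follows that $R_h\le2$ on $V$, and by evenness also on $-V$. Outside these two sets, (9) and uniform convergence give $R_h<2$. This is condition (4) at $e_h$.

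Finally, $b=\frac34\Lambda(h\circ e_h)e_h$ tends to $(\beta_n,\dots,\beta_n)$. So $0<b_i<h_i$ for $h$ near $\mathbf 1$, and Proposition 5 applies. ∎
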